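# A short proof of Melnikov's theorem on two-column tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnikov proved that two standard Young tableaux with two columns are related in the chain order exactly when their canonical words are related in the weak order. Hence the chain order and the induced weak order coincide on tableaux with two columns or two rows. We give a direct proof in three short steps, using only textbook properties of the Robinson–Schensted correspondence.

## 1. Introduction

### Definitions

Permutations of $\{1,\dots,n\}$ are written as words. In the right *weak order*, $y\le w$ means that whenever $a<b$ and $b$ precedes $a$ in $y$, then $b$ also precedes $a$ in $w$.

Let $P(y)$ be the Robinson–Schensted insertion tableau of $y$. The *induced weak order*, or Duflo order, $\le_D$ on standard tableaux is the transitive closure of the relations $P(y)\le_D P(w)$ for $y\le w$.

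Let $I\subseteq\{1,\dots,n\}$ be an interval. Write $y|_I$ for the subword of $y$ formed by the letters in $I$. For a standard tableau $T$, let $\pi_I(T)$ be the tableau obtained by removing the entries outside $I$ by jeu de taquin, and put
$$d_T(I)=\text{the length of the first column of }\pi_I(T).$$
In the *chain order*, $T\le_C S$ means that for every $I$ the partition formed by the column lengths of $\pi_I(T)$ is dominated by that of $\pi_I(S)$.

Let $\mathbf T_n^2$ be the set of standard tableaux with $n$ boxes and at most two columns. Jeu de taquin creates no new columns, so for $T,S\in\mathbf T_n^2$ we have
$$d_T(I)\ge |I|/2 \quad\text{for all } I, \tag{1}$$
$$T\le_C S\iff d_T(I)\le d_S(I)\quad\text{for all } I. \tag{2}$$

The *canonical word* $w_S$ of $S\in\mathbf T_n^2$, defined in [M1, 3.5], is written from left to right by repeating the following step until the tableau is empty.

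* If the largest entry is in the first column, remove it and write it down.
* If the largest entry is in the second column, move it into the bottom box of the first column, and write down the entry it displaces.

Each step undoes a column insertion, so $P(w_S)=S$.

**Theorem 1** (Melnikov [M1, Theorem 3.5]). *For $T,S\in\mathbf T_n^2$, one has $T<_C S$ if and only if $w_T<w_S$.*

### Previous work

The only earlier proof of Theorem 1 that I know is the original one. Its hard direction, from the chain order to the weak order, uses five inductions on $n$ [M1, 3.2, 3.6, 3.8, 3.10, 3.11], most of them divided into cases. It also uses a jeu de taquin computation [M1, 3.1].

In [M1] the easy direction is deduced from the geometry of nilpotent orbits. Taşkın [T, §2.2] derives it from Greene's theorem, and our argument for that direction is a special case of hers.

Melnikov later described closures of Borel orbits of square-zero upper triangular matrices by counting arcs of link patterns in intervals [M2, M3]. This simplified the description of the related orbital variety closures. The arcs used below are the usual bracket matching, which is also the link pattern of a tableau in [M3].

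Gunawan, Pan, Russell and Tenner [GPRT, Theorem 3.4] proved a related necessary condition. Along the weak order on 321-avoiding permutations, the second rows of the insertion tableaux increase under inclusion.

### What is new

We prove the following statement directly.

**Theorem 2.** *Let $S\in\mathbf T_n^2$, and let $y$ be any permutation with $P(y)\in\mathbf T_n^2$. Then*
$$y\le w_S\iff P(y)\le_C S.$$

Theorem 1 is the case $y=w_T$. The strict inequalities correspond because $w_T=w_S$ holds exactly when $T=S$. The case $P(y)=S$ says that $w_S$ is the greatest word with insertion tableau $S$, which is [M1, Lemma 3.6].

Theorem 2 can also be assembled from the results of [M1], so the contribution here is the proof. Its idea is that an inversion of $y$ that is absent from $w_S$ would join two decreasing subsequences of $y$ into one that is longer than the chain order allows. This replaces all five inductions and the jeu de taquin computation. No geometry is used.

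## 2. Classical facts

The proof uses three textbook facts, all valid for tableaux of every shape. See [F, Chapters 2 and 3].

* **(A)** The length of the first column of $P(y)$ is the length of a longest decreasing subsequence of $y$. The length of the first row is the length of a longest increasing subsequence. This is Schensted's theorem [S].
* **(B)** For every interval $I$, one has $\pi_I(P(y))=P(y|_I)$.
* **(C)** The *column word* of a tableau $S$ has insertion tableau $S$. This word reads each column from bottom to top, taking the columns from left to right.

Fact (B) is due to Knuth and Schützenberger, and we recall the reason for it. A Knuth move swaps two adjacent letters that stand next to a third letter of intermediate value. On restriction to an interval, such a move either remains a Knuth move or does nothing. So $y|_I$ is Knuth equivalent to the row word of the skew tableau formed by the entries of $P(y)$ in $I$. Jeu de taquin preserves the Knuth class of that word.

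Together, (A) and (B) give
$$d_{P(y)}(I)=\text{the length of a longest decreasing subsequence of } y|_I. \tag{3}$$

## 3. Proof of Theorem 2

### The canonical word

Mark each of $1,\dots,n$ with "(" if it lies in the first column of $S$, and with ")" if it lies in the second. Since $S$ is standard, the usual matching of brackets pairs every ")" with an earlier "(". Call a matched pair $\{a<b\}$ an *arc*, with *opener* $a$ and *closer* $b$.

Call an interval *balanced* if it is a union of arcs. If $\{a<b\}$ is an arc, then $[a,b]$ is balanced. The unmatched letters all lie in the first column, and they cut the remaining letters into balanced intervals, which we call *blocks*.

Suppose a block has openers $a_1<\dots<a_k$ and closers $b_1<\dots<b_k$. Then $a_t<b_t$ for each $t$, because the partners of $b_1,\dots,b_t$ are $t$ openers smaller than $b_t$.

The word $w_S$ lists the unmatched letters and the blocks from largest to smallest, and it lists each block as
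$$a_k\,b_k\;a_{k-1}\,b_{k-1}\;\cdots\;a_1\,b_1. \tag{4}$$
This is read off from the definition. An unmatched letter is written down as soon as it is the largest entry. When the two columns end in $a_t$ and $b_t$, the next two steps write $a_t\,b_t$ and leave all other entries in place.

For example, if the columns are $\{1,2,4,7\}$ and $\{3,5,6\}$, the brackets are `(()())(` and $w_S=7\;46\;25\;13$.

### From the weak order to the chain order

Put $T=P(y)$. If $y\le w_S$, then every decreasing subsequence of $y$ is a decreasing subsequence of $w_S$. By (3) and (2), $T\le_C S$.

### From the chain order to the weak order

Assume $T\le_C S$. Arcs, blocks and balanced intervals always refer to $S$.

**Step 1.** *If $I$ is balanced and $|I|=2m$, then $y|_I$ has no decreasing subsequence of length greater than $m$.*

In the column word of $S$, each opener precedes its closer. A decreasing subsequence of that word therefore contains at most one letter of each arc. By (C) and (3), $d_S(I)\le m$. Hence $d_T(I)\le m$ by (2), and (3) gives the claim.

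**Step 2.** *The openers occur in $y$ in decreasing order, and so do the closers.*

Let $\{a<b\}$ be an arc, and let $[a,b]$ have $2m$ letters. The words $y|_{[a+1,b]}$ and $y|_{[a,b-1]}$ have $2m-1$ letters each. By (1) and (3), each has a decreasing subsequence of length $m$.

By Step 1 applied to $[a,b]$, the letter $a$ cannot come after the whole of the first subsequence, and $b$ cannot come before the whole of the second. Thus, in $y$, every opener has a larger letter somewhere to its right, and every closer has a smaller letter somewhere to its left.

Two openers in increasing order, or two closers in increasing order, would therefore extend to an increasing subsequence of length three. By (A) this is impossible, since $T$ has at most two columns.

**Step 3.** *If $a<b$ and $a$ precedes $b$ in $w_S$, then $a$ precedes $b$ in $y$.*

By the description of $w_S$, the letters $a$ and $b$ lie in one block. In (4), the openers decrease and each closer exceeds all later letters. So $a=a_p$ and $b=b_q$ with $p\ge q$.

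Suppose that $b$ precedes $a$ in $y$. By Step 2,
$$b_k,\ b_{k-1},\ \dots,\ b_q,\ a_p,\ a_{p-1},\ \dots,\ a_1$$
is then a decreasing subsequence of $y$. It lies in a block of $2k$ letters and has length $(k-q+1)+p>k$. This contradicts Step 1.

Step 3 says that $y\le w_S$. This proves Theorem 2, and with it Theorem 1. ∎

The last paragraph of Step 2 is a familiar device for permutations with no monotone subsequence of length three. It appears in transposed form in [GPRT, §2.3], for example.

## 4. Coincidence of the two orders

If $S$ has at most two rows, let $v_S$ be the reverse of the word $w_{S^{\mathrm t}}$, where $S^{\mathrm t}$ is the transpose of $S$.

**Corollary 3** ([M1, 3.12, 3.14, 3.17]). *Let $T$ and $S$ be standard tableaux with $n$ boxes.*

1. *If both have at most two columns, then $T\le_C S\iff w_T\le w_S\iff T\le_D S$.*
2. *If both have at most two rows, then $T\le_C S\iff v_T\le v_S\iff T\le_D S$.*

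*Proof.* For part 1, Theorem 2 shows that $T\le_C S$ implies $w_T\le w_S$. This implies $T\le_D S$ by definition.

For arbitrary permutations $y\le w$, every decreasing subsequence of $y$ is one of $w$. So (3) gives $d_{P(y)}(I)\le d_{P(w)}(I)$ for all $I$. These inequalities pass along any sequence of tableaux witnessing $T\le_D S$, whatever the intermediate shapes. By (2), $T\le_D S$ implies $T\le_C S$.

For part 2, reversing words reverses the weak order and transposes insertion tableaux [S]. So transposition reverses $\le_D$. It also reverses $\le_C$, because it commutes with jeu de taquin and reverses dominance. Now apply part 1 to $S^{\mathrm t}$ and $T^{\mathrm t}$. ∎

The order given by inclusion of orbital variety closures in $\mathfrak{sl}_n$ is known to lie between $\le_D$ and $\le_C$ (see [M1, 1.11]). As in [M1], Corollary 3 therefore also determines that order on tableaux with two columns or two rows.

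## References

[F] W. Fulton, *Young Tableaux*, London Mathematical Society Student Texts 35, Cambridge University Press, 1997.

[GPRT] E. Gunawan, J. Pan, H. M. Russell and B. E. Tenner, RSK tableaux and the weak order on fully commutative permutations, *Electron. J. Combin.* 30(4) (2023). arXiv:2212.05002.

[M1] A. Melnikov, The combinatorics of orbital varieties closures of nilpotent order 2 in $\mathrm{sl}_n$, *Electron. J. Combin.* 12 (2005), #R21. arXiv:math/0312332.

[M2] A. Melnikov, Description of B-orbit closures of order 2 in upper-triangular matrices, *Transform. Groups* 11 (2006). arXiv:math/0312290.

[M3] A. Melnikov, B-orbits of nilpotent order 2 and link patterns, *Indag. Math.* 24 (2013). arXiv:math/0703371.

[S] C. Schensted, Longest increasing and decreasing subsequences, *Canad. J. Math.* 13 (1961), 179–191.

[T] M. Taşkın, Properties of four partial orders on standard Young tableaux, *J. Combin. Theory Ser. A* 113 (2006). arXiv:math/0509174.
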